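\documentclass[letterpaper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\PRT}{\mathsf{PRT}}
\newcommand{\pmax}{\phi_{\max}}
\newcommand{\upto}{\mathbin{\upharpoonright}}

\title{A short proof of the effective packed Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H os and Galvin proved that every finite coloring of $n$-element sets uses at most $2^{n-1}$ colors on some set that is, infinitely often, not too thin. Flood showed that for a computable coloring such a set can be computed from any PA degree over $\emptyset^{(n-1)}$, and can be taken $low_2$ when $n=2$. He deduced that the theorem is equivalent to Ramsey's theorem when $n\neq2$.

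We give a short proof of these results. The general bound follows by induction on the exponent from one compactness lemma, and the $low_2$ bound follows from the same lemma by a finite extension argument. We also show that there need not be a $\Pi^0_n$ solution, which answers a question of Flood.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\N=\{1,2,\dots\}$, $n,k\geq 1$, and $[1,m]=\{1,\dots,m\}$. The subsets of $X$ of size exactly $n$ form $[X]^n$, and those of size at most $n$ form $[X]^{\leq n}$. A set $H$ is \emph{homogeneous} for a coloring of $n$-element sets if all members of $[H]^n$ have one color. The relation $w\rightarrow(b)^n_k$ holds if every $k$-coloring of the $n$-element subsets of $[1,w]$ has a homogeneous set of size $b$. Ramsey's theorem $\RT^n_k$ gives an infinite homogeneous set for every $k$-coloring of $[\N]^n$.

Ramsey's theorem gives no control over the density of this set. Erd\H os and Galvin obtained such control by allowing a few more colors.

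\begin{defn}
A set $A\subseteq\N$ is \emph{packed for} $\phi:\N\rightarrow\N$ if $|A\cap[1,w]|\geq\phi(w)$ for infinitely many $w$. It is \emph{semi-homogeneous for} $f:[\N]^n\rightarrow\{1,\dots,k\}$ if $f$ takes at most $2^{n-1}$ values on $[A]^n$.
\end{defn}

\begin{statement}[Erd\H os and Galvin {\cite[Theorem 2.1]{EG}}]
$\PRT^n_k$ is the following theorem. If $f:[\N]^n\rightarrow\{1,\dots,k\}$ and $w\rightarrow(\phi(w))^n_{k+1}$ for all $w$, then some set $A$ is packed for $\phi$ and semi-homogeneous for $f$. We call $(f,\phi)$ an \emph{instance} and $A$ a \emph{solution}.
\end{statement}

The original proof uses ultrafilters. Flood \cite{Flood} found an effective proof and used it to measure the strength of $\PRT^n_k$. His main theorem is that every $P\gg\emptyset^{(n-1)}$ computes a solution to every computable instance. He also obtained $low_2$ solutions for $n=2$, lower bounds, and consequences in reverse mathematics. We reprove all of these results; they are listed in Section~\ref{sect.summary}.

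Flood's proof, the only effective one we know of, works with large sets of $(n-1)$-tuples. After three lemmas on largeness, it builds a compatible system of $2^{n-1}-1$ helper colorings from a sequence of $\Pi^0_2$ trees. His $low_2$ theorem uses Mathias forcing with low large sets. We instead prove a statement about arbitrary families of finite sets. In this generality a helper coloring is itself an instance of the same problem, with exponent one smaller. So we need only produce one helper coloring, and induction does the rest. For pairs, that one coloring can be fixed in advance, and the jump is then controlled by finite extensions.

Several ingredients come from earlier work. Blocks, helper colorings, the use of color $k+1$ in Lemma~\ref{lem.blocks}, and the product of counterexamples in Lemma~\ref{lem.helper} go back to \cite{EG}. Making them effective by compactness is Flood's idea. Lowering the exponent with a low path at each step is a standard way to analyze Ramsey's theorem; see \cite{J72,CJS,Mileti}. The sources for Sections~\ref{sect.low2} and~\ref{sect.lower} are given there.

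We use the following standard facts from computability theory. Write $P\gg X$ if every infinite $X$-computable binary tree has a $P$-computable path. Then $P\geq_T X$, and $X'\gg X$. Let $T$ be an infinite, computably bounded, $X$-computable tree. Every $P\gg X$ computes a path through $T$. By the Low Basis Theorem \cite{JS}, $T$ also has a path $g$ with $(X\oplus g)'\leq_T X'$. A set $A$ is $low_2$ if $A''\leq_T\emptyset''$. For the systems $\RCA$, $\WKL$ and $\ACA$, see \cite{Simpson}. In statements about these systems, $n$ is standard and $k$ is arbitrary unless we say otherwise.

\subsection{Outline}
Section~\ref{sect.blocks} supplies the finite pieces from which solutions are assembled. Section~\ref{sect.main} proves the main theorem, and Section~\ref{sect.low2} proves the $low_2$ theorem. Section~\ref{sect.lower} contains the lower bounds, including the new one. Section~\ref{sect.summary} collects the results, and Section~\ref{sect.questions} discusses what remains open.

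\subsection{Finding blocks}\label{sect.blocks}

Fix $f:[\N]^n\rightarrow\{1,\dots,k\}$. Let $\pmax(w)$ be the largest $b$ with $w\rightarrow(b)^n_{k+1}$. This function is computable and non-decreasing, and it is unbounded by the finite Ramsey's theorem. Every $\phi$ allowed in $\PRT^n_k$ satisfies $\phi\leq\pmax$. It therefore suffices to find sets that are packed for $\pmax$.

\begin{defn}
A \emph{block} is a finite $f$-homogeneous set $Y$ with $|Y|\geq n$ and $|Y|\geq\pmax(\max Y)$.
\end{defn}

Any union of infinitely many blocks is packed for $\pmax$.

A \emph{coloring of exponent $\leq d$} is a map $h$ from $[\N]^{\leq d}$ to a finite set. A set $Y$ is \emph{$h$-homogeneous} if $h(V)$ depends only on $|V|$ for $V\in[Y]^{\leq d}$. A coloring of $[\N]^d$, or one of smaller exponent, is treated as a coloring of exponent $\leq d$ by giving all remaining sets one fixed color. This does not change its homogeneous sets. The \emph{product} $h_1\times\dots\times h_t$ sends $V$ to $(h_1(V),\dots,h_t(V))$. A set is homogeneous for the product exactly when it is homogeneous for every factor.

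\begin{lemma}[$\RCA$]\label{lem.blocks}
For every $m$ and every coloring $h$ of exponent $\leq n-1$, there is an $h$-homogeneous block $Y$ with $\min Y>m$.
\end{lemma}

\begin{proof}
Call $Z\in[\N]^n$ \emph{good} if it is $h$-homogeneous and $\min Z>m$. By $n-1$ applications of the finite Ramsey's theorem, there is $b\geq n$ such that every set of size $b$ has a good subset. Choose $w$ with $\pmax(w)\geq b$. Give each good $Z$ the color $f(Z)$, and give all other $n$-element sets the color $k+1$. This coloring has a homogeneous set $Y\subseteq[1,w]$ of size $\pmax(w)$.

Some member of $[Y]^n$ is good, so all of them are. Hence $Y$ is a block and $\min Y>m$. Let $r<n$. Two members of $[Y]^r$ that differ by exchanging one element lie in a common good set, so $h$ agrees on them. Any two members of $[Y]^r$ are joined by a sequence of such exchanges. Thus $Y$ is $h$-homogeneous.
\end{proof}

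Write $Y<Y'$ if $\max Y<\min Y'$. The case $n=1$ is now immediate.

\begin{corollary}\label{cor.one}
Over $\RCA$, $\RT^1_k$ implies $\PRT^1_k$. Every computable instance of $\PRT^1_k$ has a computable solution.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem.blocks} we can compute blocks $Y_1<Y_2<\cdots$ from $f$. Each has a single color. By $\RT^1_k$ some color occurs infinitely often, and the union of the $Y_i$ of that color is a solution.
\end{proof}

\section{An inductive proof of $\PRT^n_k$}\label{sect.main}

Let $Y_1<Y_2<\cdots$ be finite sets. The \emph{partition type} of a finite set $Z\subseteq\bigcup_iY_i$ is the list of the nonzero numbers among $|Z\cap Y_1|,|Z\cap Y_2|,\dots$, in order. There are $2^{n-1}$ possible types for an $n$-element set. So we want a sequence of blocks on whose union $f(Z)$ depends only on the type of $Z$.

\subsection{Reservoirs and helper colorings}

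The first definition records the only property of blocks that we need.

\begin{defn}
Let $c$ be a coloring of exponent $\leq d$, where $d\geq1$. A \emph{reservoir for $c$} is a sequence $\R=(\R_0\supseteq\R_1\supseteq\cdots)$ of families of nonempty finite sets such that, for every $m$,
\begin{enumerate}
\item[(R1)] each $Y\in\R_m$ is $c$-homogeneous and has $\min Y>m$;
\item[(R2)] each coloring of exponent $\leq d-1$ has a homogeneous set in $\R_m$.
\end{enumerate}
It is \emph{$X$-computable} if the relation $Y\in\R_m$ is. A sequence $Y_1,Y_2,\dots$ is \emph{drawn from $\R$} if $Y_1\in\R_0$ and $Y_{i+1}\in\R_{\max Y_i}$ for all $i$.
\end{defn}

By Lemma~\ref{lem.blocks}, the families $\mathcal B_m=\{Y: Y\text{ is a block and }\min Y>m\}$ form an $f$-computable reservoir $\mathcal B$ for $f$.

A helper coloring predicts, for each $U$ and $r$, the color that $U$ receives when $r$ points of a later set $Y$ are added to it.

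\begin{defn}
Let $\R$ be a reservoir for $c:[\N]^{\leq d}\rightarrow C$. Let $g:[\N]^{\leq d-1}\rightarrow C^d$ have coordinates $g_1,\dots,g_d$. A set $Y\in\R_m$ \emph{obeys $g$ up to $m$} if
\[
c(U\cup V)=g_{|V|}(U)\quad\text{whenever }U\subseteq[1,m],\ \ \emptyset\neq V\subseteq Y,\ \ |U|+|V|\leq d.
\]
This depends only on the restriction $g\upto m$ of $g$ to subsets of $[1,m]$. We call $g$ a \emph{helper} if, for every $m$ and every coloring $h$ of exponent $\leq d-1$, some $h$-homogeneous $Y\in\R_m$ obeys $g$ up to $m$.
\end{defn}

\begin{lemma}\label{lem.helper}
Let $d\geq2$, and let $c$ and $\R$ be $X$-computable. Then every $P\gg X'$ computes a helper, and there is a helper $g$ with $(X'\oplus g)'\leq_T X''$.
\end{lemma}

\begin{proof}
For $m\geq1$, a \emph{string of length $m$} is a map $\sigma$ from the subsets of $[1,m]$ of size at most $d-1$ into $C^d$. There are finitely many of each length. Put such a $\sigma$ in $T$ if
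\begin{quote}
for every $h:[\N]^{\leq d-1}\rightarrow[1,m]$, some $h$-homogeneous $Y\in\R_m$ obeys $\sigma$ up to $m$.
\end{quote}
Since $\R$ is decreasing, $T$ is closed under restriction. With a root added, it is a computably bounded tree. Every path $g$ is a helper: given $m$ and $h$, use $g\upto m'\in T$ for some $m'\geq m$ that is at least the number of colors of $h$.

By K\"onig's lemma, $\sigma\in T$ if and only if there is a $w$ such that the displayed condition holds with $Y\subseteq[1,w]$. For fixed $w$ this involves only the finitely many restrictions $h\upto w$. So $T$ is c.e.\ in $X$, and hence $X'$-computable. Both conclusions follow once we show that $T$ is infinite.

Suppose that no string of length $m$ is in $T$. For each such string $\sigma$, choose a counterexample $h_\sigma$ to the displayed condition. For each nonempty $U\subseteq[1,m]$ with $|U|<d$, let $c_U(V)=c(U\cup V)$ for $|V|\leq d-|U|$. These finitely many colorings all have exponent $\leq d-1$. By (R2) applied to their product, some $Y\in\R_m$ is homogeneous for every $h_\sigma$ and every $c_U$. By (R1) it is also homogeneous for $c$, which covers $U=\emptyset$. So for $U\subseteq[1,m]$ and nonempty $V\subseteq Y$ with $|U|+|V|\leq d$, the color $c(U\cup V)$ depends only on $U$ and $|V|$. That is, $Y$ obeys some string $\sigma$ up to $m$. Since $Y$ is $h_\sigma$-homogeneous, this contradicts the choice of $h_\sigma$.
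\end{proof}

\subsection{The induction}

\begin{theorem}\label{thm.induction}
Let $c$ be an $X$-computable coloring of exponent $\leq d$, and let $\R$ be an $X$-computable reservoir for $c$. Let $P=X$ if $d=1$, and let $P\gg X^{(d-1)}$ if $d\geq2$. Then $P$ computes a sequence $Y_1,Y_2,\dots$ drawn from $\R$ such that, for $Z\in[\bigcup_iY_i]^{\leq d}$, the color $c(Z)$ depends only on the partition type of $Z$.
\end{theorem}

\begin{proof}
Suppose $d=1$. By (R2) each $\R_m$ is nonempty, so $X$ computes a sequence drawn from $\R$. By (R1) the points of each term have one color. Keep the terms of a color that occurs infinitely often. Since $\R$ is decreasing, this subsequence is still drawn from $\R$.

Suppose $d\geq2$. We choose a helper $g$ by Lemma~\ref{lem.helper}. If $d=2$, take $g\leq_TP$, so that $X\oplus g\leq_TP$. If $d\geq3$, take $g$ with $(X\oplus g)'\leq_TX''$. Then $(X\oplus g)^{(d-2)}\leq_TX^{(d-1)}$, so $P\gg(X\oplus g)^{(d-2)}$. Define
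\[
\R^*_m=\{Y\in\R_m: Y\text{ is $g$-homogeneous and obeys $g$ up to }m\}.
\]
This is an $(X\oplus g)$-computable reservoir for the coloring $g$ of exponent $\leq d-1$. Indeed, it is decreasing, (R1) holds by definition, and (R2) for $h$ is the helper property for $g\times h$. By induction, $P$ computes a sequence $Y_1,Y_2,\dots$ drawn from $\R^*$, and hence from $\R$, on whose union $g(U)$ depends only on the partition type of $U$.

Let $Z\in[\bigcup_iY_i]^{\leq d}$ have type $(r_1,\dots,r_l)$ with $l\geq1$. Let $Y_j$ be the last term that meets $Z$, and put $U=Z\setminus Y_j$. The set $Y_j$ obeys $g$ up to $\max Y_{j-1}$ (up to $0$ if $j=1$). Therefore
\[
c(Z)=g_{r_l}(U).
\]
Since $U$ has type $(r_1,\dots,r_{l-1})$, the right side depends only on $(r_1,\dots,r_l)$.
\end{proof}

\begin{theorem}\label{thm.main}
Every $P\gg\emptyset^{(n-1)}$ computes a solution to every computable instance of $\PRT^n_k$. In particular, there is a $\Delta^0_{n+1}$ solution.
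\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm.induction} to $f$ and $\mathcal B$, with $X=\emptyset$, and let $A=\bigcup_iY_i$. Then $A\leq_TP$. It is packed because the $Y_i$ are blocks, and semi-homogeneous because there are only $2^{n-1}$ types. For the last claim take $P=\emptyset^{(n)}$.
\end{proof}

\begin{corollary}\label{cor.aca}
For each standard $n$, $\ACA$ proves $(\forall k)\,\PRT^n_k$.
\end{corollary}

\begin{proof}
The induction has $n$ steps, so it suffices to carry out each step in $\ACA$, ignoring the degree bounds. The tree $T$ exists by its $\Sigma^0_1$ definition. K\"onig's lemma, which holds in $\ACA$, shows that the two definitions of $T$ agree and supplies a path. For $h_\sigma$, take the leftmost path through the tree of finite counterexamples for $\sigma$. This is arithmetical uniformly in $\sigma$, so the product coloring exists. The reservoirs exist by $\Delta^0_1$ comprehension. The case $d=1$ needs only primitive recursion and the infinite pigeonhole principle.
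\end{proof}

\section{A $low_2$ solution for pairs}\label{sect.low2}

In this section $n=2$ and $f$ is computable. Like Flood, we first build a $low_2$ sequence of blocks in which any two blocks are joined in a single color. We then thin it out using Ramsey's theorem in the following form.

\begin{theorem}[Cholak, Jockusch, and Slaman {\cite[Theorem 3.1]{CJS}}, relativized]\label{thm.cjs}
Every $X$-computable finite coloring of $[\N]^2$ has an infinite homogeneous set $H$ with $(X\oplus H)''\leq_TX''$.
\end{theorem}

Our construction of the sequence is a finite extension argument in the style of Friedberg's jump inversion. The device of quantifying over all colorings when deciding the jump comes from \cite{SS,CJS}. It is also used in \cite{Flood}, which credits Wei Wang with suggestions on the stable case.

\subsection{Chains}

Apply Lemma~\ref{lem.helper} to $f$ and $\mathcal B$, and keep only the first coordinate of the helper on singletons. We obtain $g:\N\rightarrow\{1,\dots,k\}$ with $(g\oplus\emptyset')'\leq_T\emptyset''$ and the following property.
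\begin{itemize}
\item[$(*)$] For every $m$ and every finite coloring $h$ of $\N$, there is an $h$-homogeneous block $Y$ with $\min Y>m$ such that $f(x,y)=g(x)$ for all $x\leq m$ and $y\in Y$.
\end{itemize}

\begin{defn}
A \emph{chain} is a finite or infinite sequence of blocks $Y_1<Y_2<\cdots$ such that $f$ is constant on $Y_i\times Y_j$ whenever $i<j$. An \emph{$h$-extension} of a finite chain $\sigma$ is a finite chain $\tau\succeq\sigma$ whose added blocks, if any, are all $h$-homogeneous.
\end{defn}

We use chains as oracles by coding each block as a number. For finite $\tau$, the notation $\Phi^\tau_e(e){\downarrow}$ means that the computation halts within $|\tau|$ steps and queries only entries of $\tau$.

\begin{defn}
Let $\sigma$ be a finite chain and let $E\subseteq\N$ be finite. A coloring $h$ of $\N$ \emph{protects} $(\sigma,E)$ if $\Phi_e^\tau(e){\uparrow}$ for every $e\in E$ and every $h$-extension $\tau$ of $\sigma$. The pair $(\sigma,E)$ is \emph{safe} if it is protected by some $h:\N\rightarrow[1,k^{|E|}]$.
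\end{defn}

The colorings $h:\N\rightarrow[1,k^{|E|}]$ that protect $(\sigma,E)$ form a $\Pi^0_1$ class, uniformly in $\sigma$ and $E$. By compactness, $\emptyset'$ decides safety. Note also that if $h$ protects $(\sigma,E)$, then it protects $(\tau,E)$ for every $h$-extension $\tau$ of $\sigma$.

\subsection{Deciding the jump}

\begin{lemma}\label{lem.step}
Suppose that $(\sigma,E)$ is safe, the blocks of $\sigma$ are $g$-homogeneous, and $e\notin E$. Then $\sigma$ has a $g$-extension $\tau\neq\sigma$ such that either
\begin{enumerate}
\item[(a)] $(\tau,E\cup\{e\})$ is safe, or
\item[(b)] $(\tau,E)$ is safe and $\Phi^\tau_e(e){\downarrow}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ witness that $(\sigma,E)$ is safe. Apply $(*)$ to $h\times g$, with $m$ above all blocks of $\sigma$, and append the resulting block to $\sigma$. The new sequence $\rho$ is a chain, because the blocks of $\sigma$ are $g$-homogeneous.

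The coloring $h\times g$ has at most $k^{|E|+1}$ colors. If it protects $(\rho,E\cup\{e\})$, then $\tau=\rho$ satisfies (a). Otherwise $\Phi_i^\tau(i){\downarrow}$ for some $(h\times g)$-extension $\tau$ of $\rho$ and some $i\in E\cup\{e\}$. This $\tau$ is an $h$-extension of $\sigma$, so $h$ protects $(\tau,E)$. Hence $i=e$ and (b) holds.
\end{proof}

\begin{theorem}\label{thm.low2}
Every computable instance of $\PRT^2_k$ has a $low_2$ solution.
\end{theorem}

\begin{proof}
Start with the safe pair consisting of the empty chain and the empty set. At stage $e$, use $g\oplus\emptyset'$ to search for $\tau$ as in Lemma~\ref{lem.step}. Replace $(\sigma,E)$ by $(\tau,E\cup\{e\})$ in case (a), and by $(\tau,E)$ in case (b). The union of these chains is an infinite chain $G=(Y_1,Y_2,\dots)$.

In case (b), $e\in G'$. In case (a), $e$ belongs to $E$ at every later stage, so safety gives $e\notin G'$. Thus $G'\leq_Tg\oplus\emptyset'$, and $G''\leq_T\emptyset''$.

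For $i<j$, color $\{i,j\}$ by the ordered pair consisting of the value of $f$ on $[Y_i]^2$ and its value on $Y_i\times Y_j$. Theorem~\ref{thm.cjs} gives an infinite homogeneous set $H$ with $(G\oplus H)''\leq_T\emptyset''$. Then $\bigcup_{i\in H}Y_i$ is $low_2$, is packed, and receives at most two colors.
\end{proof}

\begin{corollary}\label{cor.model}
Some $\omega$-model of $\RCA+(\forall k)\,\PRT^2_k$ does not satisfy $\ACA$.
\end{corollary}

\begin{proof}
The proof above relativizes: every $X$-computable instance has a solution $A$ with $(X\oplus A)''\leq_TX''$. By dovetailing, choose $low_2$ sets $X_1\leq_TX_2\leq_T\cdots$ so that every instance computable in some $X_i$ has a solution computable in some $X_j$. The sets computable in some $X_i$ form the required model, since $\emptyset'$ is not $low_2$.
\end{proof}

\section{Lower bounds and reversals}\label{sect.lower}

The next lemma is Flood's coding argument \cite[Section 6]{Flood}, which adapts an example of Erd\H os and Galvin. We include it so that the account is complete.

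\begin{lemma}[$\RCA$]\label{lem.code}
Let $k\geq2^{n-1}-1+l$ and $c:[\N]^n\rightarrow\{1,\dots,l\}$. There are a computable partition of $\N$ into finite intervals and a $c$-computable $f:[\N]^n\rightarrow\{1,\dots,k\}$ with the following property. Every solution $A$ to $(f,\pmax)$ is infinite, and $c$ is constant on those members of $[A]^n$ that meet $n$ different intervals.
\end{lemma}

\begin{proof}
Compute $0=w_0<w_1<\cdots$ with $\pmax(w_i)\geq ni$ for $i\geq1$, and let $I_i=(w_i,w_{i+1}]$. Take partition types with respect to these intervals. Let $f(Z)=c(Z)$ if $Z$ has type $(1,\dots,1)$, and otherwise let $f(Z)$ be the type of $Z$, treated as a new color. This uses at most $k$ colors.

Let $A$ be a solution. Suppose that $|A\cap I_i|<n$ for all $i\geq i_0$. Then for all large $i$ and all $w\in I_i$,
\[
|A\cap[1,w]|\leq w_{i_0}+(n-1)(i+1)<ni\leq\pmax(w),
\]
so $A$ is not packed. Hence $|A\cap I_i|\geq n$ for infinitely many $i$, and every type occurs in $[A]^n$. The types other than $(1,\dots,1)$ account for $2^{n-1}-1$ colors. Only one color remains for the sets of type $(1,\dots,1)$.
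\end{proof}

\begin{theorem}\label{thm.lower}
Over $\RCA$, $\PRT^n_k$ implies $\RT^n_l$ whenever $k\geq2^{n-1}-1+l$. If $n\geq2$ and $k>2^{n-1}$, then some computable instance of $\PRT^n_k$ has no $\Sigma^0_n$ solution.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem.code}, every infinite $B\subseteq A$ computes an infinite $c$-homogeneous set: keep the least element of $B$ in each interval that $B$ meets. Taking $B=A$ proves the first claim.

Jockusch \cite[Theorem 5.1]{J72} showed that for $n\geq2$ there is a computable $c:[\N]^n\rightarrow\{1,2\}$ with no infinite $\Sigma^0_n$ homogeneous set. Apply the lemma to this $c$. A $\Sigma^0_n$ solution would have an infinite $\Delta^0_n$ subset $B$, and so $c$ would have an infinite $\Delta^0_n$ homogeneous set.
\end{proof}

Computable instances of $\RT^n_k$ always have $\Pi^0_n$ solutions \cite[Theorem 5.5]{J72}. Flood asked whether the same holds for $\PRT^n_k$ \cite[Section 8]{Flood}. It does not. This result is not needed elsewhere in the paper. Its proof uses two familiar codings: paths through an $X'$-computable tree as cluster points of an $X$-computable sequence (see \cite{Kreuzer}), and iterated limits to raise the exponent (see \cite{J72}).

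\begin{theorem}\label{thm.pi}
If $n\geq2$ and $k>2^{n-1}$, then some computable instance of $\PRT^n_k$ has no $\Pi^0_n$ solution.
\end{theorem}

\begin{proof}
Let $X=\emptyset^{(n-2)}$. List the $X'$-c.e.\ sets as $W_1,W_2,\dots$, with uniformly $X'$-computable enumerations $W_{e,s}$. Their complements are the $\Pi^0_n$ sets. Let $v_b$ be the least $w$ with $\pmax(w)>b$. If $A$ is packed for $\pmax$, then $|A\cap[1,v_b]|\geq b$ for infinitely many $b$.

Let $\mathcal D$ consist of the sets $D=[1,v_b]\setminus W_{e,s}$ with $b\geq7$, $e\leq b$, $s\in\N$ and $|D|\geq b$. Every packed $\Pi^0_n$ set contains a member of $\mathcal D$. For fixed $b$ and $e$ these sets are nested, so there is at most one of each size. The probability that a uniformly random $g:\N\rightarrow\{1,2\}$ is constant on some member of $\mathcal D$ is therefore at most
\[
\sum_{b\geq7}b\sum_{j\geq b}2^{1-j}=\frac12.
\]
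As $\mathcal D$ is $X'$-c.e., the remaining $g$ are the paths through an infinite $X'$-computable binary tree $S$. No path is constant on a packed $\Pi^0_n$ set.

Let $(S_y)$ be an $X$-computable sequence of sets converging pointwise to $S$. Let $\tau_y$ be the leftmost string of length $y$ whose initial segments stay in $S_y$ for as long as possible. For each $t$ we have $\tau_y\upto t\in S$ for all large $y$. So every cluster point of $(\tau_y)$ is a path through $S$. By $n-2$ applications of the limit lemma, there is a computable $c:[\N]^n\rightarrow\{1,2\}$ with
\[
\tau_y(x)=\lim_{z_1}\cdots\lim_{z_{n-2}}c(x,y,z_1,\dots,z_{n-2})\qquad(x<y).
\]

Apply Lemma~\ref{lem.code} to $c$. Let $A$ be a solution, and let $a$ be the constant value of $c$ given by the lemma. Taking the limits along $A$ shows that $\tau_y(x)=a$ whenever $x<y$ are elements of $A$ in different intervals. Any cluster point of $(\tau_y)_{y\in A}$ is thus a path through $S$ that is constant on $A$. Since $A$ is packed, it is not $\Pi^0_n$.
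\end{proof}

\section{Summary of results}\label{sect.summary}

The two theorems below are those of \cite[Section 7]{Flood}, together with the new $\Pi^0_n$ bound.

\begin{theorem}
Let $n,k\geq1$.
\begin{enumerate}
\item Every $P\gg\emptyset^{(n-1)}$ computes a solution to every computable instance of $\PRT^n_k$, so $\Delta^0_{n+1}$ solutions always exist.
\item If $n\geq2$ and $k>2^{n-1}$, there is a computable instance with no $\Sigma^0_n$ solution, and there is one with no $\Pi^0_n$ solution.
\item Computable instances of $\PRT^2_k$ have $low_2$ solutions.
\item Computable instances of $\PRT^1_k$ have computable solutions.
\end{enumerate}
\end{theorem}

\begin{proof}
These are Theorem~\ref{thm.main}, Theorems~\ref{thm.lower} and~\ref{thm.pi}, Theorem~\ref{thm.low2}, and Corollary~\ref{cor.one}.
\end{proof}

\begin{theorem}
The following hold over $\RCA$.
\begin{enumerate}
\item If $n\neq2$ and $k>2^{n-1}$, then $\PRT^n_k$ and $\RT^n_k$ are equivalent.
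\item $\PRT^2_{k+1}$ implies $\RT^2_k$.
\item For standard $k$, $\PRT^2_k$ does not imply $\ACA$.
\item $(\forall k)\,\PRT^1_k$ and $\mathrm B\Sigma^0_2$ are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{cor.one} and Theorem~\ref{thm.lower} show that $\PRT^1_k$ and $\RT^1_k$ are equivalent for every $k$. This gives (1) for $n=1$. It also gives (4), since $(\forall k)\,\RT^1_k$ is equivalent to $\mathrm B\Sigma^0_2$ \cite{Hirst}.

For $n\geq3$ and $k\geq2$, $\RT^n_k$ is equivalent to $\ACA$ \cite[Section III.7]{Simpson}. By Corollary~\ref{cor.aca}, $\ACA$ implies $\PRT^n_k$. By Theorem~\ref{thm.lower}, $\PRT^n_k$ implies $\RT^n_2$ when $k>2^{n-1}$. This completes (1). Part (2) is a case of Theorem~\ref{thm.lower}, and (3) follows from Corollary~\ref{cor.model}.
\end{proof}

\section{Further questions}\label{sect.questions}

Our arguments do not settle Flood's question of whether $\RT^2_2$ implies $\PRT^2_3$ over $\RCA$. Once an infinite chain is available, Ramsey's theorem for pairs finishes the proof, as in Theorem~\ref{thm.low2}. This suggests the following version of his question, in which compactness is allowed.

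\begin{question}
Does $\WKL+\RT^2_2$ prove that every $f:[\N]^2\rightarrow\{1,2,3\}$ has an infinite chain?
\end{question}

\end{document}
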